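\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wn}{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{ex}{Example}

\title{The Limit Law of Off-Diagonal Matrix Elements\\ in Two Integrable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Essler and de Klerk proposed, on numerical evidence, a replacement for the
\emph{eigenstate thermalization hypothesis} in integrable systems. Between two typical
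eigenstates in the same macro-state, a matrix element should have size
$\exp(-cL\log L-LM)$, where $L$ is the volume and $M$ has a Fr\'echet distribution.

We prove this scaling, compute $c$, and find the limit law of $M$ in two models.
One is the impenetrable Bose gas, with or without an energy window. The other is the
quantum Benjamin--Ono system at any coupling, where the matrix elements are
Nekrasov factors of two random partitions.

The limit is an explicit series of chi-squared variables, and it is never a Fr\'echet law.
Without an energy window it is not a Gumbel law either.
\end{abstract}

\section{Introduction}

This paper concerns the size of a matrix element between two randomly chosen eigenstates of
a large quantum system. For generic systems, the eigenstate thermalization hypothesis
\cite{Sr} predicts exponential decay in the volume, at a rate given by the entropy.
Integrable systems behave differently, and the question is what takes its place.

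\subsection{Matrix elements in integrable models}

Essler and de Klerk \cite{EdK} studied this question for the Lieb--Liniger Bose gas on a ring of
length $L$, including its impenetrable limit. They proposed that for two typical
eigenstates with the same macroscopic distribution of momenta,
\begin{equation}\label{ansatz}
|\langle B|\mathcal{O}|A\rangle|^2=\exp(-cL\log L-LM).
\end{equation}
Here $c$ is a constant, and $M$ is a random variable of order one, whose distribution they fitted
by a Fr\'echet law. For the Heisenberg chain, Rottoli and Alba \cite{RA} obtained good fits with a
Gumbel law. Orlov, Sharipov and Ilievski \cite{OSI} have since used the vertex operators of a free
boson, in the Schur basis, as a test case.

The problem is to prove (\ref{ansatz}), to find $c$, and to identify the law of $M$.
We know of no model in which this has been done. We do it for the field operator of the
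impenetrable Bose gas (theorem \ref{boseT}), and for a vertex operator in the interacting
quantum Benjamin--Ono system (theorem \ref{jackT}), whose free point is the model of \cite{OSI}.
The scaling (\ref{ansatz}) is correct, but the Fr\'echet law is not (theorem \ref{evT}).

We do not treat the Lieb--Liniger gas at finite coupling, or the Heisenberg chain. Their form
factors contain a determinant that does not factor, and those cases remain open.

\subsection{A Model computation}

For the impenetrable gas, minus the logarithm of (\ref{ansatz}) is the energy of a logarithmic
Coulomb gas. The momenta of one state are the positive charges, and those of the other are the
negative charges. If a site near $Ls$ is occupied with probability $n(s)$ in both states, the mean
charge cancels. What remains is a white noise whose strength is governed by
\[\chi(s)=n(s)(1-n(s)).\]
Every scale between $1$ and $L$ contributes equally to its energy, and this gives
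$c=2\int\chi$. Only the largest scales fluctuate at order $L$. Thus $M$ is a
quadratic form in Gaussian variables.

In the interacting model the same picture holds after a change of coordinates. However, the positions
of the charges are then partial sums of the occupation numbers, and opposite charges may come
arbitrarily close. Most of the paper deals with these two difficulties.

\subsection{Outline}

Section \ref{ff} recalls the two product formulas. Section \ref{law} states the main
theorems, and proves the one for the Bose gas. Section \ref{jack} proves the theorem for the
Benjamin--Ono system. Section \ref{ev} compares the limit with the extreme value laws.

We write $\Rightarrow$ for convergence in law as $L\to\infty$, and $O_P$ for a bound in
probability. Constants in estimates do not depend on $L$.

\section{Eigenstates and Form Factors}\label{ff}

\subsection{The Impenetrable Bose gas}

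The $N$-particle eigenstates on a ring of length $L$ are indexed by the $N$-element sets
$A\subset\Z+\frac{N-1}{2}$. The wave function \cite{Gi} is
\[\Psi_A(z_1,\dots,z_N)=\frac{1}{\sqrt{N!L^N}}\prod_{j<k}\operatorname{sgn}(z_k-z_j)\,
\det\big(e^{2\pi i a z_j/L}\big)_{a\in A,\ j\le N},\]
and the energy is $4\pi^2\sum_{a\in A}(a/L)^2$.

Let $B$ index a state with $N-1$ particles. The matrix element of the field is
$\langle B|\Phi(0)|A\rangle=\sqrt N\int\overline{\Psi_B(z)}\,\Psi_A(0,z)\,dz$. The signs cancel.
By Andr\'eief's identity the result is $L^{-1/2}$ times a determinant with one column of ones,
and remaining entries $i/(\pi(a-b))$. Cauchy's formula then gives the well-known expression
\begin{equation}\label{cauchy}
|\langle B|\Phi(0)|A\rangle|^2=\frac{1}{L\pi^{2N-2}}\,
\frac{\prod_{a<a'}(a-a')^2\prod_{b<b'}(b-b')^2}{\prod_{a,b}(a-b)^2}.
\end{equation}

\subsection{Jack polynomials and the vertex operator}

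Fix a coupling $\alpha>0$. The Fock space is the ring of symmetric functions, with the inner
product $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$.
The Jack polynomials $J_\lambda$ \cite{Mac} are the eigenstates of the quantum Benjamin--Ono
hierarchy \cite{NS}. For real $m$, consider the vertex operator
\[W_m=\exp\Big(\frac m\alpha\sum_{k>0}\frac{p_k}{k}\Big)
\exp\Big((\alpha-1-m)\sum_{k>0}\frac{\partial}{\partial p_k}\Big).\]
Put $\nu_0=(1-\alpha)/2$ and $\nu=m+\nu_0$. With $\lambda'$ the transposed partition, let
\[x_i^\lambda=\alpha\lambda_i-i+\tfrac12,\qquad y_j^\lambda=\alpha(j-\tfrac12)-\lambda_j'
\qquad(i,j\ge1).\]
The intervals of length $1$ centered at the $x_i^\lambda$, and those of length $\alpha$ centered
at the $y_j^\lambda$, tile the line. We call them the \emph{rows} and the \emph{columns} of $\lambda$.
Define a multiset
\[E_{\lambda\mu}=\{x_i^\lambda-y_j^\mu:(i,j)\in\mu\}\ \sqcup\
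\{y_j^\lambda-x_i^\mu:(i,j)\in\lambda\},\]
and functions of a real variable $k$,
\[S=4\sin\frac{\alpha k}{2}\sin\frac k2,\qquad
V_\lambda=\sum_{(r,s)\in\lambda}e^{ik(\alpha(s-1/2)-(r-1/2))},\qquad D_\lambda=1-SV_\lambda.\]

We use the following result of Carlsson and Okounkov \cite{CO}. It is
theorem 1 and lemma 1 of \cite{C}, with $(t_1,t_2)=(\alpha,-1)$, written in our normalization.

\begin{Proposition}\label{CO}
We have
\[\langle W_mJ_\mu,J_\lambda\rangle=\pm\prod_{w\in E_{\lambda\mu}}(\nu+w),\qquad
\|J_\lambda\|^2=\prod_{w\in E_{\lambda\lambda}}|\nu_0+w|,\]
\begin{equation}\label{char}
\hat E_{\lambda\mu}(k):=\sum_{w\in E_{\lambda\mu}}e^{ikw}
=V_\lambda+\overline{V_\mu}-SV_\lambda\overline{V_\mu}
=\frac{1-D_\lambda\overline{D_\mu}}{S}.
\end{equation}
\end{Proposition}

\begin{ex}
For $\lambda=(2)$ and $\mu=(1)$ we have $J_\lambda=p_1^2+\alpha p_2$, $J_\mu=p_1$, and
$\langle W_mJ_\mu,J_\lambda\rangle=-m(m-\alpha)(m+\alpha+1)$.
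\end{ex}

\section{The Limit Law}\label{law}

\subsection{The Main theorems}

Let $\wn$ be white noise on $L^2(\R)$. For a self-adjoint Hilbert--Schmidt operator $\cK$ with
eigenvalues $\kappa_j$ and real orthonormal eigenfunctions $f_j$, put
\[\Xi(\cK)=\sum_j\kappa_j\big(\wn(f_j)^2-1\big).\]
The $\wn(f_j)$ are independent standard Gaussians. The variable $\Xi(\cK)$ is linear in $\cK$, and
has variance $2\|\cK\|_{HS}^2$. Given a positive, continuous, exponentially decaying function
$\chi$, let $\cH_\chi$ be the Hilbert--Schmidt operator with kernel
\[-\sqrt{\chi(s)}\,\log|s-t|\,\sqrt{\chi(t)}.\]

We first describe the ensembles for the Bose gas. A macro-state is a $C^2$ function
$n:\R\to(0,1)$ such that $n,n',n''$ decay exponentially. The thermal states
$n(s)=(1+e^{\beta(4\pi^2s^2-h)})^{-1}$ are examples. Let $N=L\int n+O(1)$, and $\chi=n(1-n)$.
\begin{enumerate}
\item In the \emph{canonical ensemble}, a set $A$ of the given size has weight
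\[\prod_{a\in A}\frac{n(a/L)}{1-n(a/L)}.\]
Here $\Pi$ denotes the projection onto the orthogonal complement of $\sqrt\chi$.
\item In the ensemble with an \emph{energy window}, this weight is multiplied by
\[\varphi(T_A/\Delta),\qquad T_A=\sum_{a\in A}(a/L)^2-L\int s^2n(s)\,ds.\]
We require that $1\le\Delta=o(\sqrt L)$, and that $\varphi\ge0$ is a fixed, compactly supported,
Riemann integrable function with $\int\varphi>0$. Here $\Pi$ denotes the projection onto the
orthogonal complement of $\sqrt\chi$ and $s^2\sqrt\chi$.
\end{enumerate}
With $n$ thermal, the second case includes the uniform distribution on the eigenstates in an
energy window of fixed width.

\begin{Theorem}\label{boseT}
Draw $A$ and $B$ independently from one of these ensembles, with $N$ and $N-1$ particles. Then
\[-\frac1L\log|\langle B|\Phi(0)|A\rangle|^2-2\Big(\int\chi\Big)\log(\pi L)\ \Rightarrow\
2\,\Xi(\Pi\cH_\chi\Pi)-2\Tr\big((1-\Pi)\cH_\chi\big).\]
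\end{Theorem}

For the Benjamin--Ono system we use the Gibbs weight $e^{-|\lambda|/L}$. Put
\begin{equation}\label{shape}
n(s)=\frac{1}{1+e^s},\qquad v=n+\alpha(1-n),\qquad x(s)=s+(\alpha-1)\log(1+e^s),
\end{equation}
so that $x'=v$. Define a function $\chi_\alpha$ by
\[\chi_\alpha(x(s))=\frac{\alpha\,n(1-n)}{v^3}.\]
Then $\chi_\alpha\,dx=-d(n/v)$, so $\chi_\alpha$ is a probability density.
Write $\|\cdot\|_\Z$ for the distance to the nearest integer.

\begin{Theorem}\label{jackT}
Let $\alpha>0$, and suppose that
\begin{equation}\label{dio}
\sup_{R\ge1}\ \frac1R\sum_{|a|\le R}\log^2\|m+\alpha a\|_\Z<\infty.
\end{equation}
Draw $\lambda$ and $\mu$ independently with weight $e^{-|\lambda|/L}$. There is a constant
$b=b(\alpha,m)$ such that
\[-\frac1L\log\frac{\langle W_mJ_\mu,J_\lambda\rangle^2}{\|J_\lambda\|^2\|J_\mu\|^2}-2\log L
\ \Rightarrow\ 2\,\Xi(\Pi\cH_{\chi_\alpha}\Pi)+b,\]
where $\Pi$ is the projection onto the orthogonal complement of $\sqrt{\chi_\alpha}$.
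\end{Theorem}

\begin{remark}
For rational $\alpha$, condition (\ref{dio}) just says that $m\notin\Z+\alpha\Z$. For any $\alpha$
it holds for almost every $m$, by the ergodic theorem. When $m\in\Z+\alpha\Z$, the factors in
proposition \ref{CO} can vanish.
\end{remark}

\subsection{The Case of the Bose gas}

The proof of theorem \ref{boseT} is the shorter one, so we give it first.
The sets $A$ and $B$ lie in the two cosets of $\Z$ in $\frac12\Z$. Let $\epsilon_x=1$ on the first,
and $\epsilon_x=-1$ on the second. Let $\omega_x$ be the indicator of $A\cup B$, and put
\[n_x=n(x/L),\qquad\zeta_x=\epsilon_x(\omega_x-n_x).\]
Let $\E_0$ refer to the law under which the $\omega_x$ are independent with means $n_x$. Divide
$\frac12\Z$ into three \emph{classes} according to $2x$ modulo $3$.

The first lemma uses the Fourier method for conditional limit theorems, as in Holst \cite{Ho} and
Stone \cite{St}.

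\begin{Lemma}\label{cond}
\begin{enumerate}
\item If $F\ge0$ depends only on the $\omega_x$ in two of the classes, then $\E F\le C\,\E_0F$.
\item For real $f\in C_c(\R)$, the sums $Y(f)=L^{-1/2}\sum_x\zeta_xf(x/L)$ converge jointly in law
to $\sqrt2\,\wn(\Pi\sqrt\chi f)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By independence we may treat $A$ alone, so let $Y$ be its contribution to $Y(f)$. We do the case
of an energy window. For the canonical case, omit $\tau$.

Suppose first that $\varphi$ is replaced by an integrable function whose Fourier transform has
compact support. Then
\[\E_0\big[e^{iY}1_{|A|=N}\,\varphi(T_A/\Delta)\big]=\frac{\Delta}{4\pi^2}\int_{-\pi}^{\pi}\int_\R
\hat\varphi(\Delta\tau)\,\E_0e^{iY+i\theta(|A|-N)+i\tau T_A}\,d\tau\,d\theta.\]
We have $|1-n+ne^{iu}|\le\exp(-2\chi\sin^2\frac u2)$. For $|\theta|\le\pi$, bounded $\tau$, and
large $L$,
\[\frac1L\sum_{|a|\le L}\chi(a/L)\sin^2\frac{\theta+\tau(a/L)^2}{2}\ge c(\theta^2+\tau^2).\]
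This holds near the origin because $1$ and $s^2$ are linearly independent, and elsewhere by
compactness. So the expectation in the integrand is at most $Ce^{-cL(\theta^2+\tau^2)}$ in modulus.

Rescale $\theta$ and $\tau$ by $\sqrt L$. The means of $|A|-N$ and $T_A$ under $\E_0$ are bounded.
By the central limit theorem and dominated convergence, the left side is
\[\frac{\Delta}{L}\Big(c_0\Big(\int\varphi\Big)\,e^{-\|\Pi\sqrt\chi f\|^2/2}+o(1)\Big),\]
where $c_0>0$ depends only on $\chi$. The actual $\varphi$ lies between two functions of the above
kind with arbitrarily close integrals, so the formula holds for it too. Dividing by the case
$f=0$ proves the second part.

Now fix the variables in two classes, and apply the same integral to the third class and to a
majorant of $\varphi$. It shows that the conditional expectation of
$1_{|A|=N}\varphi(T_A/\Delta)$ is at most $C\Delta/L$. Its full expectation is at least $c\Delta/L$.
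This proves the first part.
\end{proof}

\begin{Lemma}\label{pot}
Let $U_x=-\sum_{y\ne x}\epsilon_x\epsilon_yn_y\log(|x-y|/L)$, and $s=x/L$. Then
\[U_x=-n_x\log(\pi L)+O\Big(\frac{\log L+\log(2+|s|)}{L}\Big).\]
\end{Lemma}

\begin{proof}
Put $\delta=1/(2L)$, $g(t)=n(s+t)+n(s-t)$, and $f_j=-g(j\delta)\log(j\delta)$. Then
\[U_x=\sum_{j\ge1}(-1)^jf_j=-\frac{f_1}{2}-\frac12\sum_{j\ge1}(f_{2j-1}-2f_{2j}+f_{2j+1}).\]
The second difference equals $-g(2j\delta)\log(1-\frac1{4j^2})$, up to
$O(\delta|g'|/j+\delta^2|g''||\log 2j\delta|)$. Here the derivatives are maximized within $\delta$ of
$2j\delta$. Also $g(2j\delta)=2n_x+O(\min(1,j\delta))$. These errors sum to the stated one.
By Wallis' product $-\sum_j\log(1-\frac1{4j^2})=\log\frac\pi2$, so the main terms give
$-n_x\log 2L-n_x\log\frac\pi2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{boseT}]
We have $\sum\omega_x=2N-1$ and $\sum\epsilon_x\omega_x=1$. So (\ref{cauchy}) says that
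\[-\log|\langle B|\Phi(0)|A\rangle|^2=\log(\pi L)\sum_x\omega_x-\log\pi
-\sum_{x\ne y}\epsilon_x\epsilon_y\omega_x\omega_y\log\frac{|x-y|}{L}.\]
Expanding around the means turns the last term into
\[-\sum_{x\ne y}\zeta_x\zeta_y\log\frac{|x-y|}{L}+\sum_x(2\omega_x-n_x)U_x.\]
Since $\omega_x-(2\omega_x-n_x)n_x=\zeta_x^2$, the two lemmas give
\[-\log|\langle B|\Phi(0)|A\rangle|^2=\log(\pi L)\sum_x\zeta_x^2
-\sum_{x\ne y}\zeta_x\zeta_y\log\frac{|x-y|}{L}+O_P(\log L).\]
Applying lemma \ref{cond} to each class shows that $\sum\zeta_x^2=2L\int\chi+O_P(\sqrt L)$.

The double sum is handled like a degenerate $U$-statistic \cite{RV}. For a symmetric kernel $h$, put
\[Q(h)=\frac1L\sum_{x\ne y}\zeta_x\zeta_y\,h(x/L,y/L),\]
and let $H$ be the operator with kernel $\sqrt{\chi(s)}\,h(s,t)\sqrt{\chi(t)}$. If $h$ is a finite sum of
products of functions in $C_c(\R)$, then lemma \ref{cond}, and the law of large numbers for the
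missing diagonal terms, give
\[Q(h)\ \Rightarrow\ 2\,\Xi(\Pi H\Pi)+2\Tr(\Pi H\Pi)-2\Tr H.\]
The right side is $2\,\Xi(\Pi H\Pi)-2\Tr((1-\Pi)H)$. It is continuous in the Hilbert--Schmidt norm,
because $1-\Pi$ has finite rank.

Now let $h$ be the difference between $-\log|s-t|$ and such a kernel. Split $Q(h)$ according to the
classes of $x$ and $y$, and use lemma \ref{cond} on each piece. This gives
$\limsup_L\E\,Q(h)^2\le C\|H\|_{HS}^2$, which can be made arbitrarily small.
\end{proof}

\section{Random Partitions and the Vertex Operator}\label{jack}

In this section we prove theorem \ref{jackT}. The functions $n,v,x$ are those in (\ref{shape}).

\subsection{Strategy}

By proposition \ref{CO}, the quantity to study is
\[\cE=\sum_{w\in E_{\lambda\lambda}\sqcup E_{\mu\mu}}\log|\nu_0+w|
-2\sum_{w\in E_{\lambda\mu}}\log|\nu+w|.\]
Let $k_0=1/(1+\alpha)$. Fix a smooth non-increasing function $\psi$ on $[0,\infty)$, equal to $1$
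on $[0,k_0/2]$ and to $0$ beyond $k_0$. Then
\begin{equation}\label{split}
\log|w|=\ell(w)+\int_0^\infty\psi(k)\frac{1-\cos kw}{k}\,dk+\mathrm{const},
\end{equation}
where $\ell(w)=-\int_0^\infty(1-\psi(k))\cos(kw)\,dk/k$. The function $\ell$ is continuous away from
$0$ and decreases rapidly, and $\ell(w)-\log|w|$ is bounded near $0$.

Constants cancel in $\cE$. Let $\cE_{loc}$ be the contribution of $\ell$. The integral
contributes $\int\psi\,\Omega\,dk/k$, where
\begin{equation}\label{omega}
\Omega(k)=2\re\big(e^{ik\nu}\hat E_{\lambda\mu}\big)
-\cos(k\nu_0)\big(\hat E_{\lambda\lambda}+\hat E_{\mu\mu}\big).
\end{equation}
Given a large number $M$, we therefore have $\cE=\cE_{low}+\cE_{high}+\cE_{loc}$, with
\[\cE_{low}=\int_0^\infty\psi(kL/M)\,\Omega\,\frac{dk}{k},\qquad
\cE_{high}=\int_0^\infty\big(\psi(k)-\psi(kL/M)\big)\,\Omega\,\frac{dk}{k}.\]
There are three steps.
\begin{enumerate}
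\item The term $\cE_{low}$ carries the fluctuations, by a central limit theorem.
\item The term $\cE_{high}$ gives $2L\log L$, and is nearly deterministic. This rests on an exact
martingale decomposition of $D_\lambda$.
\item The term $\cE_{loc}$ satisfies a law of large numbers, by the renewal theorem.
\end{enumerate}

\subsection{The Boundary as a martingale}

We use two standard descriptions of a partition with weight $e^{-|\lambda|/L}$ (see \cite{Fr,Ve} for
the first, and for the limit shape).

In the first, the numbers of parts of sizes $j=1,2,\dots$ are independent geometric variables with
means $(e^{j/L}-1)^{-1}$. Comparing the sum of their variances with an integral gives
\begin{equation}\label{var}
\frac{L}{e^{j/L}-1}\le\Var\lambda_j'\le\frac{3L}{e^{j/L}-1}\qquad(L\ge1).
\end{equation}
It follows that the symmetric difference of the two diagrams has size
\begin{equation}\label{symdiff}
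|\lambda\triangle\mu|=\sum_j|\lambda_j'-\mu_j'|=O_P(L^{3/2}),
\end{equation}
while $|\lambda|=O_P(L^2)$.

In the second, let $\xi_j$ for $j\in\Z$ be independent Bernoulli variables with means
$n_j=n((j-\frac12)/L)$. Put $\eta_j=\xi_j-n_j$ and $Q=\sum_j\eta_j$. Then $Q$ is an integer, and
\[\{j:\xi_j=1\}=\{\lambda_i-i+1+Q:i\ge1\}\]
for a unique partition $\lambda$. The weight of $\xi$ is $e^{-(|\lambda|+Q^2/2)/L}$, so $\lambda$ has
the required law. Let
\[X_j=j+(\alpha-1)\,\#\{i\le j:\xi_i=0\}.\]
The interval $[X_{j-1}-Q,X_j-Q]$ is a row of $\lambda$ if $\xi_j=1$, and a column if $\xi_j=0$.
Since $\sum_j\Var\xi_j=O(L)$, Doob's inequality shows that
\begin{equation}\label{doob}
Q,\qquad\sup_j|X_j-Lx(j/L)|,\qquad\sup_j\Big|\sum_{i>j}\eta_i\Big|
\end{equation}
all have $L^2$ norm $O(\sqrt L)$. Finally,
\[D_\lambda=e^{-ikQ}D,\qquad D=\sum_j(\xi_j-\xi_{j+1})e^{ikX_j},\]
as one checks by adding boxes one at a time. Primes on $\xi,\eta,Q,X,D$, and on $Z,R$ below,
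denote the corresponding objects for $\mu$.

For $0<k\le k_0$, put
\[e_1=e^{ik}-1,\quad e_0=e^{i\alpha k}-1,\quad\theta_j=n_je_1+(1-n_j)e_0,\quad r_j=\frac{n_je_1}{\theta_j}.\]
Note that $|e_0e_1|=S$, and that $|\theta_j|\ge\im\theta_j\ge ck$.

\begin{Lemma}\label{mart}
We have $D=Z+R$, where
\[Z=\sum_j\frac{e_0e_1}{\theta_j}\,e^{ikX_{j-1}}\eta_j,\qquad R=\sum_j(r_j-r_{j+1})e^{ikX_j}.\]
Moreover,
\[R-\E R=(e_1-e_0)\sum_ju_j\,e^{ikX_{j-1}}\eta_j,\qquad
u_j=\sum_{l\ge j}(r_l-r_{l+1})\,\E\,e^{ik(X_l-X_j)},\]
with $|R|\le C$ and $|u_j|,|\E R|\le C\min(1,1/(kL))$. In particular,
\[\|Z\|_2\le Ck\sqrt L,\qquad\|R-\E R\|_2\le CL^{-1/2}.\]
\end{Lemma}

\begin{proof}
Summation by parts gives $D-R=\sum_j(\xi_j-r_j)(e^{ikX_j}-e^{ikX_{j-1}})$. The cases
$\xi_j=0$ and $\xi_j=1$ show that this is $Z$. The formula for $R-\E R$ is the sum of the martingale
increments obtained by revealing the $\xi_j$ from left to right.

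The number $r_l$ is a smooth function of $n_l$, uniformly in $k$. So
$r_l-r_{l+1}=O(L^{-1}e^{-|l|/L})$, and the second differences are $O(L^{-2}e^{-|l|/L})$. This gives
the bounds by $C$. Next, $P_l=\E\,e^{ik(X_l-X_j)}$ satisfies $|P_l|\le1$ and
$P_l=(P_{l+1}-P_l)/\theta_{l+1}$. The sequence $(r_l-r_{l+1})/\theta_{l+1}$ has supremum and total
variation $O(1/(kL))$, so a second summation by parts bounds $u_j$. The same argument bounds $\E R$.
\end{proof}

\subsection{Low frequencies}

Let $\hat\chi(\tau)=\int\chi_\alpha(x)e^{i\tau x}dx$, and $f_\tau(x)=e^{i\tau x}-\hat\chi(\tau)$.
Thus $\sqrt{\chi_\alpha}f_\tau=\Pi(\sqrt{\chi_\alpha}e^{i\tau x})$.

\begin{Lemma}\label{low}
For fixed $M$,
\[\frac{\cE_{low}}{L}\ \Rightarrow\ 2\int_0^\infty\psi(\tau/M)\,
\big|\wn(\sqrt{\chi_\alpha}f_\tau)\big|^2\,\frac{d\tau}{\tau}.\]
\end{Lemma}

\begin{proof}
By (\ref{char}),
\[2\re\hat E_{\lambda\mu}-\hat E_{\lambda\lambda}-\hat E_{\mu\mu}=S|V_\lambda-V_\mu|^2,\qquad
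\im\hat E_{\lambda\mu}=\im\big((V_\lambda-V_\mu)\overline{D_\mu}\big).\]
For $k\le M/L$ we have $D_\mu=O_P(1)$ uniformly. So (\ref{symdiff}) gives
$\Omega=S|V_\lambda-V_\mu|^2+O_P(k^2L^2+kL^{3/2})$, and
\[\cE_{low}=\int_0^\infty\psi(kL/M)\,\frac{|D_\lambda-D_\mu|^2}{kS}\,dk+O_P(\sqrt L).\]
By (\ref{symdiff}) again, the range $k\le\delta/L$ contributes $O_P(\delta^2L)$.

Put $k=\tau/L$ with $\tau$ bounded, and define
\[\cU f(s)=\frac{\alpha}{v(s)}f(x(s))+(1-\alpha)\int_{x(s)}^\infty\chi_\alpha f\,dx.\]
In lemma \ref{mart} we have $e_0e_1/\theta_j\sim ik\alpha/v$, $e_1-e_0=ik(1-\alpha)+O(k^2)$, and
$r_j\sim n/v$. By (\ref{doob}) we may replace $kX_j$ with $\tau x(j/L)$. Hence $\E R\to\hat\chi(\tau)$, and
\[\sqrt L\,(D-\E R)=\frac{i\tau}{\sqrt L}\sum_j\eta_j\,\cU(e^{i\tau x})(j/L)+o(1)\]
in $L^2$, uniformly in $\tau$. The factor $e^{-ikQ}$ adds $-i\tau\hat\chi(\tau)Q/\sqrt L$. Since
$\cU1=1$ and $Q=\sum\eta_j$, we obtain
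\[\sqrt L\,(D_\lambda-\E R)=i\tau\,Y(\tau)+\text{error},\qquad
Y(\tau)=\frac{1}{\sqrt L}\sum_j\eta_j\,\cU f_\tau(j/L).\]
The error tends to zero in $L^2([0,M],d\tau)$, in probability.

To find the limiting covariance, let $f$ be real with $\int\chi_\alpha f=0$. Regard
$F=\int_x^\infty\chi_\alpha f$ as a function of $n\in[0,1]$. It vanishes at both ends, and
$dF/dn=\alpha f/v^2$. Also $dv/dn=1-\alpha$, so that $\cU f=d(vF)/dn$. Therefore
\[\int n(1-n)(\cU f)^2ds=\int_0^1\Big(v^2\Big(\frac{dF}{dn}\Big)^2+(1-\alpha)\frac{d(vF^2)}{dn}\Big)dn
=\alpha\int\chi_\alpha f^2dx.\]
By the central limit theorem, the finite-dimensional distributions of $Y(\tau)$ converge to those
of $\sqrt\alpha\,\wn(\sqrt{\chi_\alpha}f_\tau)$. The map $\tau\mapsto Y(\tau)$ is Lipschitz into $L^2$,
uniformly in $L$, so the integral over $\delta\le\tau\le M$ converges in law. Now use
$S\sim\alpha k^2$ and the independence of $\lambda$ and $\mu$, and let $\delta\to0$.
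\end{proof}

\subsection{High frequencies}

\begin{Lemma}\label{high}
There is a constant $b_1$ such that, for every $\delta>0$,
\[\lim_{M\to\infty}\limsup_{L\to\infty}\
\PP\Big(\Big|\frac{\cE_{high}}{L}-2\log\frac LM-b_1\Big|>\delta\Big)=0.\]
\end{Lemma}

\begin{proof}
Let $t=\nu-Q+Q'$. By (\ref{char}) and (\ref{omega}),
\[S\Omega=|e^{ikt}D-D'|^2-(1-\cos k\nu_0)\big(|D|^2+|D'|^2-2\big)-2(1-\cos k\nu).\]
By lemma \ref{mart} and (\ref{doob}), we have $\|e^{ikt}R-R'\|_2\le CL^{-1/2}$. So for
$k_0M/(2L)\le k\le k_0$,
\begin{equation}\label{highmain}
S\Omega=\cos(k\nu_0)\big(|Z|^2+|Z'|^2\big)-2\re\big(e^{ikt}Z\overline{Z'}\big)
\end{equation}
up to an error with $L^1$ norm $O(k+k^3\sqrt L)$. As $kS\asymp k^3$, this error changes $\cE_{high}$ by
$O(L/M+\sqrt L)$ in $L^1$. We now expand (\ref{highmain}) in the $\eta_j$ and $\eta'_j$.

\emph{Diagonal terms.} These contribute
\[\sum_j(\eta_j^2+\eta_j'^2)\int_0^\infty\big(\psi(k)-\psi(kL/M)\big)
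\frac{S\cos k\nu_0}{|\theta_j|^2}\,\frac{dk}{k}.\]
The standard deviation is $O(\sqrt L\log L)$. The mean is
\[2L\int_0^\infty\big(\psi(k)-\psi(kL/M)\big)\sigma(k)\frac{dk}{k}+O(\log L),\qquad
\sigma(k)=\int_0^1\frac{S\cos k\nu_0\ dn}{|ne_1+(1-n)e_0|^2}.\]
The function $\sigma$ is smooth on $[0,k_0]$, and $\sigma(0)=\int_0^1\alpha v^{-2}dn=1$. So the mean is
$L(2\log(L/M)+b_1+o(1))$, with $b_1=2\int\psi\,(\sigma-1)\,dk/k$.

For the other terms, write $\psi(k)-\psi(kL/M)$ as a sum of smooth bumps $\psi_K$ supported in
$k\asymp K$. Here $K$ runs over the powers of two between $M/L$ and $1$. Put
\[G_{jl}(y)=\int\psi_K(k)\,\frac{S}{\theta_j\overline{\theta_l}}\,e^{iky}\,\frac{dk}{k}.\]
The fraction $S/(\theta_j\overline{\theta_l})$ is smooth on $[0,k_0]$, uniformly in $j$ and $l$. Hence
\begin{equation}\label{Gbound}
|G_{jl}(y)|+K^{-1}\Big|\frac{d}{dy}G_{jl}(y)\Big|\le C(1+K|y|)^{-2}.
\end{equation}
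The same holds when a factor $\cos k\nu_0$ is included.

\emph{Off-diagonal terms of $|Z|^2$.} With that factor included, the bump $\psi_K$ contributes
$2\re\sum_j\eta_j\Theta_j$, where
\[\Theta_j=\sum_{l<j}\eta_l\,G_{jl}(X_{j-1}-X_{l-1}).\]
To bound $\Theta_j$, reveal $\xi_{j-1},\xi_{j-2},\dots$ in this order. Every step of $X$ is at least
$\min(1,\alpha)$. By (\ref{Gbound}), the term with index $l$ is $O((1+K(j-l))^{-2})$, and its
conditional mean is $O(K(1+K(j-l))^{-2})$. Thus $\E|\Theta_j|^2\le C/K$. Since
$\sum_j\eta_j\Theta_j$ is a martingale sum, its $L^2$ norm is $O(\sqrt{L/K})$. Summing over $K$ gives
$O(L/\sqrt M)$. The same applies to $|Z'|^2$.

\emph{Cross terms.} The shift $t$ is random, so we bound these uniformly in the shift.
For a deterministic $y$, let
\[\Gamma_K(y)=\sum_{j,l}\eta_j\eta_l'\,G_{jl}(y+X_{j-1}-X'_{l-1}).\]
The terms are orthogonal, and the points $X_l'$ are uniformly separated. So
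$\E|\Gamma_K|^2\le CL/K$, and $\E|d\Gamma_K/dy|^2\le CKL$. Sobolev's inequality on intervals of
length $1/K$ gives
\[\E\sup_{|y|\le L^{2/3}}|\Gamma_K(y)|^2\le C(1+KL^{2/3})\,L/K.\]
The sum of these suprema over $K$ has $L^2$ norm $O(L/\sqrt M+L^{5/6}\log L)$. Finally,
$|t|\le L^{2/3}$ with probability tending to one.
\end{proof}

\subsection{The Local term}

\begin{Lemma}\label{loc}
Under condition (\ref{dio}), $\cE_{loc}/L$ converges in probability to a constant.
\end{Lemma}

\begin{proof}
We begin with $E_{\lambda\lambda}$. The boxes of $\lambda$ with hook length $r$ correspond to the
indices $j$ with $\xi_j=0$ and $\xi_{j+r}=1$. Their expected number is $O(L)$, uniformly in $r$.
The two weights $\nu_0+w$ of such a box are functions of $\xi_j,\dots,\xi_{j+r}$, and are at least
$r\min(1,\alpha)$ in absolute value. For fixed $r$, the resulting sum has variance $O(L)$, and its
mean divided by $L$ converges. Since $\ell$ decreases rapidly, we may sum over $r$. The same
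applies to $E_{\mu\mu}$.

It remains to treat
\[\Sigma(g)=\sum_{(i,j)\in\mu}g(\nu+x_i^\lambda-y_j^\mu)+\sum_{(i,j)\in\lambda}g(\nu+y_j^\lambda-x_i^\mu)\]
for $g=\ell$. In the first two steps we discuss the first sum, the second being symmetric.
Say that a pair of positive integers $(i,j)$ has \emph{type} $(a,l)=(\lambda_i-j,\mu_j'-i)$. Its
weight is
\[\nu+x_i^\lambda-y_j^\mu=m+\alpha a+l+1,\]
and it lies in $\mu$ exactly when $l\ge0$.

\emph{Step 1: counting pairs of one type.} We claim that for $|a|\le L^{3/4}$, the expected number of
pairs of type $(a,l)$ is $O(\sqrt L)$.

The law of $\mu_j'$ is log-concave, so its largest atom is $O((\Var\mu_j')^{-1/2})$ \cite{BMM}.
A column $j$ occurs in such a pair exactly when $\mu_j'-l$ is the index of a part of $\lambda$ of
size $j+a$. The case $j+a=0$ gives at most one pair. By (\ref{var}), the others contribute at most
\[\frac{C}{\sqrt L}\sum_{j'\ge1}\frac{(e^{(j'+|a|)/L}-1)^{1/2}}{e^{j'/L}-1}
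\le\frac{C}{\sqrt L}\sum_{j'\ge1}(e^{j'/L}-1)^{-1/2}+C\sqrt{|a|}\log L,\]
where $j'=j+a$. This proves the claim. It also shows that the pairs with
$j'\notin[\delta L,L/\delta]$ contribute $O(\sqrt{\delta L})+o(\sqrt L)$.

\emph{Step 2: truncation.} Let $I_\lambda(z)$ be the total length of the rows of $\lambda$ to the right
of $z$, and let $H=I_\mu-I_\lambda$. These functions are $1$-Lipschitz, and
\begin{equation}\label{height}
l+\tfrac12=I_\mu(y_j^\mu)-I_\lambda(x_i^\lambda).
\end{equation}
By (\ref{doob}), $\sup|H|=O_P(\sqrt L)$, so we may work on an event $\sup|H|\le P\sqrt L$ with $P$
large and fixed. Weights of absolute value above $L^{1/4}$ are negligible, since there are $O_P(L^2)$
boxes and $\ell$ decreases rapidly. By (\ref{height}), the remaining pairs have $|a|\le CP\sqrt L$.

Let $g\in C_c(\R)$ be obtained from $\ell$ by truncating its values at $-T$, and cutting it off
continuously on $T\le|w|\le T+1$. Then
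\[\sum_{l\in\Z}|\ell-g|(m+\alpha a+l)\le\frac CT\big(1+\log^2\|m+\alpha a\|_\Z\big).\]
By step 1 and (\ref{dio}), replacing $\ell$ with $g$ on the remaining pairs costs $O(PL/T)$ in $L^1$.
By the last statement of step 1, we may also restrict to columns with $|y_j|\le T'L$. The cost, divided by
$L$, tends to zero in probability as $L\to\infty$ and then $T'\to\infty$. So it suffices to prove the law of
large numbers for fixed $g$ and $T'$.

\emph{Step 3: renewal.} For $z\in\Z$, put
\[F_z^+=\sum_{i,j:\ y_j^\mu\in[z,z+1)}g(\nu+x_i^\lambda-y_j^\mu),\qquad
F_z^-=\sum_{i,j:\ y_j^\lambda\in[z,z+1)}g(\nu+y_j^\lambda-x_i^\mu).\]
These are bounded, and depend only on the two tilings near $z$. Fix a large integer $d$. Let
$F_z=F_z^+$ if $H(z+d)>0$, and $F_z=F_z^-$ otherwise. By (\ref{height}), the sum $\sum_{|z|\le T'L}F_z$
differs from the restricted $\Sigma(g)$ only through bounded end effects, and pairs whose type is $O(d)$.
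By step 1 there are $O_P(\sqrt L)$ of those.

Let $\mathcal F_z$ be generated by the rows and columns of $\lambda$ and $\mu$ that meet $(z+d,\infty)$.
It determines $H(z+d)$. The variables $F_z-\E[F_z|\mathcal F_z]$ are bounded, and are orthogonal at
distances above $2d$. So their sum is $O_P(\sqrt L)$, and only the conditional means remain.

Read a tiling from right to left. If $j$ columns are still unread, the next interval is a row with
probability $e^{-j/L}$, because the multiplicities are geometric. Near $z=Lx(s)$, this probability is
$n(s)+O_P(L^{-1/2})$ by (\ref{doob}), uniformly for $|z|\le T'L$. Hence, given $\mathcal F_z$, the next
$O(d)$ intervals of the two tilings are close in total variation to independent steps. These steps have
length $1$ with probability $n=n(s)$, and length $\alpha$ otherwise.

Let $\Lambda$ be the closure of $\Z+\alpha\Z$, with the Haar measure $d\gamma$ that gives mass one to
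$[0,1)$. By Blackwell's renewal theorem \cite{Fe}, the intensity of the endpoints of such steps, far from the
start, tends to $d\gamma/v$. All weights lie in $m+\Lambda$. So for independent steps, the means of $F_z^+$ and
$F_z^-$ both tend, as $d\to\infty$, to
\[\frac{n(1-n)}{v^2}\int_\Lambda g(m+\gamma)\,d\gamma.\]
The error, maximized over the starting points, is bounded, is continuous in $s$ for each $d$, and tends to
zero for each $s$. Letting $L\to\infty$ and then $d\to\infty$, dominated convergence shows that
$L^{-1}\sum_zF_z$ converges to the integral of this expression over $|x|\le T'$.
\end{proof}

\subsection{Proof of the second theorem}

By (\ref{split}), the limit in lemma \ref{low} equals
\[2\,\Xi(\Pi\cH_M\Pi)+2\int_0^\infty\psi(\tau/M)\big(1-|\hat\chi(\tau)|^2\big)\frac{d\tau}{\tau},\]
where $\cH_M$ has kernel
\[\sqrt{\chi_\alpha(x)}\,\big(\ell(M(x-y))-\log|x-y|\big)\sqrt{\chi_\alpha(y)}.\]
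Here we used that $\Pi$ annihilates constant terms in the kernel. Since $\ell\in L^2(\R)$, the operators
$\cH_M$ converge to $\cH_{\chi_\alpha}$ in Hilbert--Schmidt norm. Since $\hat\chi$ decreases rapidly, the
second term is $2\log M+b_2+o(1)$ as $M\to\infty$, for a constant $b_2$.

Now add lemmas \ref{low}, \ref{high} and \ref{loc}. The terms $2\log M$ cancel. Letting $L\to\infty$ and
then $M\to\infty$ proves theorem \ref{jackT}. \qed

\section{Comparison with Extreme Value Laws}\label{ev}

Let $\cK=\Pi\cH_\chi\Pi$ be the operator in either theorem. For real $f$ with $\int f=0$,
\begin{equation}\label{energy}
-\iint\log|s-t|\,f(s)f(t)\,ds\,dt=\int_0^\infty|\hat f(\tau)|^2\,\frac{d\tau}{\tau}.
\end{equation}
So $\cK$ is nonzero and positive semidefinite. Order its eigenvalues as
$\kappa_1\ge\kappa_2\ge\cdots$. For $t<1/(2\kappa_1)$,
\begin{equation}\label{mgf}
\E\,e^{t\,\Xi(\cK)}=\prod_j\big((1-2t\kappa_j)\,e^{2t\kappa_j}\big)^{-1/2}.
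\end{equation}

\begin{Theorem}\label{evT}
None of the limits in theorems \ref{boseT} and \ref{jackT} is a Fr\'echet law or a reversed Weibull law.
In the canonical ensemble of theorem \ref{boseT}, and in theorem \ref{jackT}, the limit is not a Gumbel law.
\end{Theorem}

\begin{proof}
By (\ref{mgf}), $\Xi(\cK)$ has moments of all orders, and no Fr\'echet law does. It is unbounded
above, and a reversed Weibull law is not.

Now let $\Pi$ have corank one, and suppose that $\Xi(\cK)$ is Gumbel with scale $a>0$. Then (\ref{mgf}) equals
$e^{bt}\,\Gamma(1-at)$ for some $b$. Comparing the zeros of the inverse squares of the two sides gives
\begin{equation}\label{gumbel}
\kappa_{2j-1}=\kappa_{2j}=\frac{a}{2j}\qquad(j\ge1).
\end{equation}

The right side of (\ref{energy}) is $\pi$ times the square of the norm dual to the Dirichlet norm of
harmonic extensions. So the $\kappa_j$ are the min-max values of
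\begin{equation}\label{rayleigh}
\pi\,\frac{\min_{c\in\R}\int_\R\chi\,(u-c)^2}{\int_{\im z>0}|\nabla u|^2}
\end{equation}
over harmonic functions $u$ on the upper half-plane. That is, the numbers $\pi/\kappa_j$ are the
nonzero Steklov eigenvalues for the weight $\chi$.

Transport $\chi\,ds$ conformally to the unit circle, where it has a continuous density. It lies below a
smooth positive weight $\chi_1$ of almost the same mass. For such a weight, the Weyl law says that the
$j$-th Steklov eigenvalue is asymptotic to $\pi j/\int\chi_1$ (see \cite{GP}). Since (\ref{rayleigh}) is
monotone in the weight, $\limsup_jj\kappa_j\le\int\chi$. With (\ref{gumbel}), this gives
$\kappa_1\le\frac12\int\chi$.

We contradict this by Weinstock's argument \cite{We}. Choose a conformal map $w$ from the half-plane onto
the disc with $\int w\chi=0$. Both $\re w$ and $\im w$ have Dirichlet integral $\pi$, and $|w|=1$ on $\R$.
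So their quotients (\ref{rayleigh}) add up to $\int\chi$. If $\kappa_1\le\frac12\int\chi$, both are maximizers.
The normal derivative of $w$ is $|w'|w$, so the Euler--Lagrange equation makes $\chi$ a multiple of $|w'|$.
This is impossible, because $|w'|$ decays like $s^{-2}$, and $\chi$ decays exponentially.
\end{proof}

\begin{ex}
The operator $\cK$ still makes sense for the Lorentzian $\chi(s)=1/(\pi(1+s^2))$, which corresponds to the
uniform weight on the circle. In that case (\ref{gumbel}) holds with $a=1$, and $\Xi(\cK)$ is exactly a centered
Gumbel variable. Our limit laws thus belong to a family that contains the Gumbel law, which may explain
why extreme value distributions fit the numerical data so well.
\end{ex}

\end{document}
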